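\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\Kbf}{\mathbf{K}}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
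\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\rk}{rk}

\title{Which oracle inequalities are possible with non-stationary data?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an arbitrary model of conditional distributions, we compute the exact limit of the remainder in the best oracle inequality that holds without any assumption on the dependence of the data. This yields a necessary and sufficient condition for the consistency of maximum likelihood, and a strictly weaker one for the model to be estimable by some method. In the bounded case we also find the optimal penalty of every model up to a logarithmic factor. The results are applied to decision rules and to monotone regression with an adaptive design. For the latter, with Gaussian noise of known variance, least squares is inconsistent and the minimax rate is $n^{-2/5}$ instead of $n^{-2/3}$. With binary responses, no estimator is uniformly consistent.
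\end{abstract}

\section{Introduction}

Since \citet{akaike}, the usual way to fit and compare statistical models has been to maximize a penalized log-likelihood. For independent observations its theory is well developed. Oracle inequalities hold under entropy conditions \citep{massart}, and once the likelihood is made robust, a finite Vapnik--Chervonenkis (VC) dimension is enough \citep{bbs}. No smoothness in the parameter is needed.

Less is known when each observation may influence the conditions under which the next one is collected, as in a learning experiment or a sequential design. Martingale methods apply to least squares and to maximum likelihood \citep{laiwei,vdg}, although even the linear model pays a logarithmic price \citep{lattimore}. Our starting point is the work of \citet{alr}, who proved an oracle inequality for the penalized log-likelihood with neither independence nor stationarity. Their models are Lipschitz functions of a bounded finite-dimensional parameter, which excludes threshold rules, trees and monotone curves. Their conditions are sufficient, and leave open what is possible beyond them.

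Online learning gives part of the answer. The uniform law of large numbers for martingales holds exactly when a sequential dimension is finite \citep{rst}, and the same condition governs agnostic learning under general processes \citep{dawidtewari}. VC classes can be recovered by restricting the dependence \citep{brs}. But a statistician sees the whole trajectory before answering, need not minimize an empirical risk, and is only expected to succeed when the model fits. To our knowledge, the models for which this task is feasible have not been characterized.

This paper gives that characterization and its quantitative form.
\begin{itemize}
\item For every model and every leading constant, the best remainder in an oracle inequality converges to the value of a variational problem involving a single observation (Theorem~\ref{th:main}). This gives a necessary and sufficient condition for a model to be estimable (Corollary~\ref{cor:main}).
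\item In the bounded case, maximum likelihood is consistent under a strictly stronger condition, also necessary and sufficient (Theorem~\ref{th:mle}). The optimal penalty of every model is determined up to a logarithmic factor (Theorem~\ref{th:pen}).
\item Between the two conditions lie classical models with new minimax rates: exactly $n^{-2/5}$ for Gaussian monotone regression (Theorem~\ref{th:mono}), and $n^{-1/2}$ up to a logarithm for a threshold rule (Theorem~\ref{th:two}). Some VC classes satisfy neither condition.
\end{itemize}

The lower bounds come from reading one sequence of data under several filtrations. The matching estimator does not maximize the fit. It keeps the candidates that are calibrated on a small family of predictable sets of times, and returns their center.

Section~\ref{sec:frame} sets up the framework. Section~\ref{sec:main} states the general results and compares them with earlier work. Section~\ref{sec:appli} treats the applications. All proofs are in the appendices.

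\section{Framework and notation}\label{sec:frame}

Write $[n]=\{1,\dots,n\}$ and $x_1^t=(x_1,\dots,x_t)$. The Hellinger distance is given by $h^2(p,q)=\frac12\int(\sqrt{dp}-\sqrt{dq})^2$. The total variation distance is at most $2h$.

Let $\Xcal$ be a standard Borel space and $\Pcal$ a set of probability measures on $\Xcal$ that is compact for $h$. For instance, $\Pcal$ may be all the laws on a finite alphabet, or the laws $\Ncal(u,1)$ with $u\in[0,1]$. Let $\Zcal$ be a set of covariates, taken countable to avoid questions of measurability.

A \emph{process} is a sequence $(Z_t,X_t)_{t\in[n]}$ in $\Zcal\times\Xcal$ with a filtration $(\Fcal_t)$ such that $Z_t$ is $\Fcal_{t-1}$-measurable, $X_t$ is $\Fcal_t$-measurable, and the conditional law $p^\star_t$ of $X_t$ given $\Fcal_{t-1}$ belongs to $\Pcal$. Nothing else is assumed.

\subsection{Some examples}

The covariate may be the activity of other neurons, the state of a learning algorithm, or a stimulus chosen in view of the previous answers.

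The following example shows what dependence can do. Let $X_t\in\{0,1\}$. Starting from $(0,1)$, take for $Z_t$ the midpoint of the current interval, then keep the left half if $X_t=1$ and the right half otherwise. If $p_t^\star$ is always the fair coin, the $X_t$ are independent fair bits. If $X_t=\one_{Z_t\geq a}$ for a uniformly drawn threshold $a$, they are again independent fair bits. These two explanations cannot be told apart, yet they disagree at every time.

\subsection{Models and estimators}

A \emph{model} is a nonempty set $F$ of maps from $\Zcal$ to $\Pcal$. We identify $f\in F$ with the sequence $(f(Z_t))_{t\in[n]}$. A process is \emph{well specified} if $p_t^\star=f(Z_t)$ for all $t$, for a fixed $f\in F$. An \emph{estimator} $\hat p\in\Pcal^n$ is a possibly randomized function of the whole sample $(Z_1^n,X_1^n)$.

\subsection{Stochastic loss function}

Let $\ell:\Pcal^2\to\Rbb_+$ be continuous and vanish exactly on the diagonal, for example $\ell=h^2$. The loss of $p\in\Pcal^n$ and the approximation error of $F$ are
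\[
\Lbf_n(p)=\frac1n\sum_{t=1}^n\ell(p_t^\star,p_t),\qquad \Abf_n(F)=\inf_{f\in F}\Lbf_n(f).
\]
When $\ell$ is the Kullback--Leibler divergence $\KL$, we write $\Kbf_n$ for $\Lbf_n$. This is the loss of \citet{alr}. As in their inequality, the best element of the model is chosen along the trajectory. For $\lambda\geq0$, the best remainder in an oracle inequality with leading constant $\lambda$ is
\[
R_n(\lambda)=\inf_{\hat p}\ \sup_{\text{processes}}\ \Ebb\big[\Lbf_n(\hat p)-\lambda\Abf_n(F)\big].
\]
We call $F$ \emph{estimable} if for every $\gamma>0$ there is a $\lambda$ such that $\limsup_nR_n(\lambda)\leq\gamma$. This only asks that a small approximation error lead to a small loss.

\section{Main results}\label{sec:main}

\subsection{Definitions and assumptions}

Let $k\geq1$. A finite set $S\subset\Pcal^k$ is \emph{$(\eps,d)$-shattered} by $F$ if there are covariates $z_w$, indexed by the words $w$ of length less than $d$ over $S$, with the following property. For every $(s_1,\dots,s_d)\in S^d$ there are $f_1,\dots,f_k\in F$ such that
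\[
h\big(f_i(z_{s_1\dots s_{t-1}}),s_{t,i}\big)\leq\eps\qquad\text{for all }i\in[k],\ t\in[d].
\]
A subset of $\Pcal^k$ is \emph{$\eps$-shattered} if its nonempty finite subsets are $(\eps,d)$-shattered for every $d$. It is \emph{shattered} if it is $\eps$-shattered for every $\eps>0$. The model is \emph{stable} if, for $k=1$, no set of two points is shattered. For a model with two possible values, this means that the dimension of \citet{littlestone} is finite.

A random vector $P\in\Pcal^k$ is \emph{coherent} if there is a random variable $X$ such that
\begin{equation}\label{eq:coh}
\text{for every $i\in[k]$, the conditional law of $X$ given $P_i$ is $P_i$.}
\end{equation}
The $P_i$ are then calibrated forecasts of the same outcome. A random triple $(P,Q,X)\in\Pcal^k\times\Pcal^k\times\Xcal$ is \emph{admissible} if \eqref{eq:coh} holds and the law of $Q$ has a shattered support. For $p,q\in\Pcal^k$, let
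\[
G_\lambda(p,q)=\min_{a\in\Pcal}\frac1k\sum_{i=1}^k\ell(p_i,a)-\frac\lambda k\sum_{i=1}^k\ell(p_i,q_i).
\]
Define $V(\lambda)=\sup\Ebb[G_\lambda(P,Q)]$, the supremum being over all $k$ and all admissible triples. The choice $k=1$, $P=Q=f(z)$ shows that $V(\lambda)\geq0$.

Theorems~\ref{th:mle} and~\ref{th:pen}, which involve likelihoods, use the following assumption. It holds for the laws on a finite alphabet whose probabilities are all at least some $\alpha>0$.

\begin{assumption}\label{hyp}
$\Pcal$ is convex and its elements have densities such that $p\mapsto\log p$ is continuous from $(\Pcal,h)$ to the bounded functions with the uniform norm. The loss is $\ell=\KL$. We write $B=\sup_{p,q\in\Pcal}\|\log(p/q)\|_\infty$.
\end{assumption}

\subsection{Oracle inequality, general case}

\begin{theorem}\label{th:main}
For every model $F$ and every $\lambda\geq0$, we have $R_n(\lambda)\geq V(\lambda)$ for all $n$, and
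\[
\lim_{n\to\infty}R_n(\lambda)=V(\lambda).
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:pmain}.\end{proof}

The problem defining $V$ involves one observation and no filtration, and the model enters only through the sets that it shatters. To decide whether $V(\lambda)$ tends to zero, two forecasts suffice.

\begin{corollary}\label{cor:main}
$F$ is estimable if and only if every coherent pair $(P_1,P_2)$ whose law has a shattered support satisfies $P_1=P_2$ almost surely.

If this fails, there is $\gamma>0$ such that for every $n$, every $\eps>0$ and every estimator, some process satisfies $\Abf_n(F)\leq\eps$ almost surely and $\Ebb[\Lbf_n(\hat p)]\geq\gamma$.
\end{corollary}
\begin{proof}See Section~\ref{sec:pmain}.\end{proof}

In particular, estimability does not depend on the loss $\ell$.

\subsection{Oracle inequality, bounded case}

Let $\hat f\in F$ be any estimator whose log-likelihood $\sum_t\log f(Z_t)(X_t)$ is within $1$ of the supremum over $F$.

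\begin{theorem}\label{th:mle}
Under Assumption~\ref{hyp}, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $F$ is stable.
\item The supremum over all processes of $\Ebb[\Kbf_n(\hat f)-\Abf_n(F)]$ tends to $0$.
\item $\Ebb[\Kbf_n(\hat f)]\to0$ uniformly over the well specified processes.
\item $V(\lambda)=0$ for some $\lambda$.
\end{enumerate}
If $F$ contains all the constant maps, they are also equivalent to
\begin{enumerate}[label=(\roman*),start=5]
\item Some estimator satisfies $\Ebb[\Kbf_n(\hat p)]\to0$ uniformly over the well specified processes.
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:pmle}.\end{proof}

For a model that is estimable but not stable, the likelihood therefore fails while another method succeeds. That method is necessarily more sensitive to misspecification: its leading constant must diverge for its remainder to vanish.

We now turn to the size of the penalty. Fix $\theta\in(0,1/4]$. Consider binary trees in which each node carries a covariate $z$, and its two outgoing edges carry laws $q_0,q_1\in\Pcal$ with $h(q_0,q_1)\geq\gamma$. Let $d(F,\gamma)$ be the largest depth of such a tree in which every branch is followed within $\theta\gamma$ by some $f\in F$. Put
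\[
r_n(F)=\sup_{\gamma>0}\ \min\Big\{\gamma^2,\frac{d(F,\gamma)}n\Big\},
\]
and let $N_n$ be the covering number of $(\Pcal,h)$ at radius $\theta/\sqrt n$.

\begin{theorem}\label{th:pen}
Under Assumption~\ref{hyp}, there are $c,C>0$, depending only on $B$, such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item Let $(F_m)_{m\in\Mcal}$ be a countable collection of models and let $\sum_me^{-\Delta_m}\leq1$. An estimator $\tilde p$ maximizing a penalized log-likelihood over discretizations of the models satisfies, for every process,
\[
\Ebb[\Kbf_n(\tilde p)]\leq C\,\Ebb\inf_{m\in\Mcal}\Big\{\Abf_n(F_m)+\Big(r_n(F_m)+\frac1n\Big)\log(1+nN_n)+\frac{\Delta_m}n\Big\}.
\]
\item Let $\lambda\geq1$ and $\theta\leq c/\sqrt\lambda$. For every model $F$ and every estimator that is also given a competing predictable sequence $u\in\Pcal^n$, there are a process and a sequence $u$ such that
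\[
\Ebb[\Kbf_n(\hat p)]\geq\lambda\,\Ebb\big[\min\{\Abf_n(F),\Kbf_n(u)\}\big]+c\,r_n(F).
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:ppen}.\end{proof}

Thus $r_n(F)$ is the price of putting $F$ in competition with other models, whatever the procedure, up to the factor $\log(1+nN_n)$. On a finite alphabet this factor is $O(\log n)$.

Functions that follow distinct branches differ by at least $\gamma/2$ at some covariate. If the log-densities are $L$-Lipschitz in a parameter ranging over a set of diameter $M$ in $\Rbb^D$, this gives $d(F,\gamma)\leq D\log_2(1+4LM/\gamma)$. On a finite alphabet we recover a penalty of order $D(\log n)^2/n$, as in \citet{alr}.

\subsection{Where does the formula come from?}

\paragraph{One sample, several truths}
Repeat an admissible triple independently, and let the past values of $Q$ steer the covariates through a shattered tree. Each of the $k$ forecasters is exactly right in a filtration of its own, and the model fits each of them about as well as $Q$ does. The statistician sees the same data in all $k$ cases. Coherent forecasts were studied by \citet{ddm} and \citet{abst}, and the formula shows that they are the only asymptotic obstruction.

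\paragraph{Calibration in place of fit}
\citet{dawid85} showed that two forecasters who are calibrated on all computable subsequences eventually agree. Our candidates are chosen after seeing the data, so the times at which two of them differ need not be predictable. We replace these times by polynomially many predictable partitions. For any $k$ elements of the model, one partition confines their joint values, on each of its classes, to a nearly shattered set. Candidates calibrated on all the classes then behave like a coherent vector.

\paragraph{Our method and the difference with existing works}
The partitions come from the algorithm of \citet{littlestone}, through the experts of \citet{bps} and the lists of \citet{msty}. We apply them to tuples of candidates, for models whose sequential dimension may be infinite. The implication from (i) to (ii) in Theorem~\ref{th:mle} is a case of the uniform law of \citet{rst}, and its converse is akin to the theorem of \citet{dawidtewari}. Theorem~\ref{th:pen}(a) combines such covers with the argument of \citet{barroncover}, and $d(F,\gamma)$ is a variant of the gapped dimension of \citet{jpr}. \citet{fhqr} assume that an in-sample estimator for adaptive covariates is available, and study its conversion into an online one.

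\paragraph{Scope}
The lower bounds concern unrestricted covariate processes, and a particular experiment may be easier. The necessity in Corollary~\ref{cor:main} uses an approximation error computed along the trajectory. For well specified processes we have a complete answer under Theorem~\ref{th:mle}(v) and in the examples below, but no criterion for all models. We make no claim of computational efficiency.

\section{Applications}\label{sec:appli}

\subsection{Models of bounded variation}

Let $\Zcal=\Qbb$, and suppose that $\sum_jh(f(z_j),f(z_{j+1}))\leq v$ for all $f\in F$ and all $z_1<z_2<\cdots$. Let $\Pcal_F$ be the closure of the set of values of the model.

\begin{proposition}\label{prop:bv}
Every shattered set has at most two points. If no element of $\Pcal_F$ is a proper mixture of two distinct elements of $\Pcal_F$, then $F$ is estimable.
\end{proposition}
\begin{proof}See Section~\ref{sec:pbv}.\end{proof}

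The condition holds for Poisson laws and for Gaussian laws of known variance, because mixing creates overdispersion. It fails for an interval of Bernoulli laws. Such models are not stable as soon as they contain a step function with a free location.

\subsection{Monotone regression with an adaptive design}

In this subsection the covariates are real and the process is well specified. The conditional mean of $X_t$ is $f(Z_t)$ for a fixed nondecreasing $f:\Rbb\to[0,1]$, and the loss is $n^{-1}\sum_t(\hat f_t-f(Z_t))^2$. With a fixed design, least squares attains the rate $n^{-2/3}$ \citep{zhang}.

\begin{theorem}\label{th:mono}
Take the supremum over all such $f$ and all predictable designs.
\begin{enumerate}[label=(\alph*)]
\item For Bernoulli responses, the minimax risk equals $1/16$ for every $n$.
\item For responses with conditional law $\Ncal(f(Z_t),1)$, the minimax risk lies between $cn^{-2/5}$ and $Cn^{-2/5}$, where $c,C>0$ are numerical constants. The maximal risk of least squares is at least $1/16$ for every $n$.
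\end{enumerate}
Each lower bound holds for a known design that is a deterministic function of the past responses.
\end{theorem}
\begin{proof}See Section~\ref{sec:pmono}.\end{proof}

The risk $1/16$ in (a) can be attained without any constraint on $f$, so monotonicity is of no help there. In (b), the hard design is the probabilistic bisection of \citet{horstein}. It makes a jump of size $\gamma$ visible only through an excess variance of order $\gamma^2$. Accordingly, the optimal estimator checks second moments as well as means.

\subsection{Decision rules with lapses}

Let $\Pcal=\{p_0,p_1\}$, where $p_0\neq p_1$ and $\log(p_1/p_0)$ is bounded. A model is then a class of binary rules observed with noise, as for a subject who sorts stimuli with a known lapse rate. We identify $p_b$ with the bit $b$. Let $R_n^\circ$ be the minimax expected proportion of times with $\hat p_t\neq p^\star_t$, over the processes such that $\Abf_n(F)=0$. Define
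\[
S_0=\{(0,0),(0,1),(1,0)\},\qquad S_1=\{(1,1),(0,1),(1,0)\}.
\]

\begin{theorem}\label{th:two}
For every such model, the following holds for large $n$, with positive constants that do not depend on $n$.
\begin{enumerate}[label=(\alph*)]
\item If $F$ is stable, then $R_n^\circ\leq C(\log n)/n$.
\item If $F$ is not stable and shatters neither $S_0$ nor $S_1$, then $c/\sqrt n\leq R_n^\circ\leq C\sqrt{(\log n)/n}$. The lower bound holds for well specified processes.
\item If $F$ shatters $S_0$ or $S_1$, then $R_n^\circ\geq c$.
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:ptwo}.\end{proof}

By Proposition~\ref{prop:bv}, thresholds on the line and unions of a bounded number of intervals fall under (b).

Now let $\Zcal=\Qbb^2$, and let $F_i$ consist of the threshold rules on coordinate $i$. Each $F_i$ is estimable. But two separate bisections shatter $\{0,1\}^2$, so $F_1\cup F_2$ falls under (c). In the proof of the lower bound, the function $f_i$ can here be chosen to depend on the forecasts of forecaster $i$ only. Conditioning on these forecasts gives a well specified process. Hence no method can select between the two one-parameter models with a uniformly vanishing loss, even when one of them is true. The same conclusion holds for the larger VC classes of half-planes and of decision trees of bounded size.

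\appendix

\section{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:main}}\label{sec:pmain}

Identify $\Xcal$ with a Borel subset of $[0,1]$, which does not change Hellinger distances. Write $m_j(p)=\int x^j\,dp(x)$, so that $|m_j(p)-m_j(q)|\leq2h(p,q)$. Let $\omega(\eps)$ be the largest change in $\ell$ when each of its arguments moves by at most $\eps$. It tends to $0$ with $\eps$. For $\eps>0$, let $\Pcal_\eps\subset\Pcal$ be a finite $\eps$-net and $\pi:\Pcal\to\Pcal_\eps$ a measurable map with $h(\pi p,p)\leq\eps$.

Let $\Sigma$ be a finite set, and $\Bcal$ a family of subsets of $\Sigma$ having at least two elements each. A \emph{$\Bcal$-tree} has all its leaves at the same depth. Each internal node carries a covariate and a set $S\in\Bcal$, whose elements label the outgoing edges. For a nonempty set $H$ of maps from $\Zcal$ to $\Sigma$, let $\rk_\Bcal(H)\in\{0,1,\dots,\infty\}$ be the supremum of the depths of the $\Bcal$-trees in which every branch is followed exactly by some element of $H$.

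\begin{lemma}\label{lem:list}
We have $\rk_\Bcal(H)\leq\sum_{S\in\Bcal}\rk_{\{S\}}(H)$. If $D=\rk_\Bcal(H)$ is finite, there are at most $(1+n|\Sigma|)^D$ rules, each assigning a list $\Lambda_t\subset\Sigma$ to every sequence $z_1^t$ with $t\leq n$, such that:
\begin{enumerate}[label=(\alph*)]
\item no list contains a member of $\Bcal$ as a subset;
\item for every $z_1^n$ and every $\varphi\in H$, some rule satisfies $\varphi(z_t)\in\Lambda_t$ for all $t\in[n]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:compact}
Fix $k$ and let $\eps_r\to0$. Let $(P^{(r)},Q^{(r)},X^{(r)})\in\Pcal^k\times\Pcal^k\times[0,1]$ be random triples such that $Q^{(r)}$ takes its values in an $\eps_r$-shattered set and, for all $i$ and $j$,
\[
\Ebb\big|\Ebb[(X^{(r)})^j\mid P_i^{(r)}]-m_j(P_i^{(r)})\big|\longrightarrow0.
\]
Then a subsequence converges in law to an admissible triple.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas}.

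\paragraph{Lower bound}
Let $(P,Q,X)$ be admissible and let $\eps>0$. Round $Q$, within $\eps$ in each coordinate, to a variable $Q'$ with values in a finite subset $S$ of its support. Take a tree $(z_w)$ showing that $S$ is $(\eps,n)$-shattered. Let $(P_t,Q_t,X_t)_{t\in[n]}$ be independent copies of the triple, and put $Z_t=z_{Q'_1\dots Q'_{t-1}}$.

For $i\in[k]$, consider the filtration
\[
\Fcal^i_{t-1}=\sigma\big((P_s,Q_s,X_s)_{s<t},\,P_{t,i}\big),\quad t\in[n],
\]
with $\Fcal_n^i$ generated by all the variables. The covariate $Z_t$ is predictable, and $p^\star_t=P_{t,i}$ by \eqref{eq:coh} and independence. The function $f_i$ attached to the branch $(Q'_t)$ shows that, for this process,
\[
\Abf_n(F)\leq\frac1n\sum_t\ell(P_{t,i},Q_{t,i})+\omega(2\eps).
\]
The $k$ processes have the same data. For any estimator, the average over $i$ of $\Ebb[\Lbf_n(\hat p)-\lambda\Abf_n(F)]$ is therefore at least $\Ebb[G_\lambda(P,Q)]-\lambda\omega(2\eps)$. Letting $\eps\to0$ gives $R_n(\lambda)\geq V(\lambda)$.

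\paragraph{Upper bound}
Fix $k$ and $\eps$. Let $V_{k,\eps}\geq0$ be the supremum of $\Ebb[G_\lambda(P,Q)]$ over the triples such that $Q$ takes its values in an $\eps$-shattered set and
\begin{equation}\label{eq:approx}
\Ebb\big|\Ebb[X^j\mid P_i]-m_j(P_i)\big|\leq3\eps\qquad\text{for }i\in[k],\ j\leq1/\eps.
\end{equation}
Since $G_\lambda$ is continuous, Lemma~\ref{lem:compact} gives $\limsup_{\eps\to0}V_{k,\eps}\leq V(\lambda)$. Below, $o(1)$ denotes a deterministic quantity that tends to $0$ as $n\to\infty$, uniformly over processes, for fixed $k$ and $\eps$.

\emph{Step 1: the tests.}
Apply Lemma~\ref{lem:list} with $\Sigma=\Pcal_\eps^k$ and $H=\{(\pi f_1,\dots,\pi f_k):f_i\in F\}$. Take for $\Bcal$ the family of all $S\subset\Sigma$ with $|S|\geq2$ and $\rk_{\{S\}}(H)<\infty$. The number of rules is polynomial in $n$.

Every list that contains a value of an element of $H$ is $\eps$-shattered. If it has at least two points, this follows from (a). If it is a singleton, repeat a covariate at which that value is taken.

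Say that $p\in\Pcal_\eps^n$ \emph{passes} if for every rule, every $\Lambda\subset\Sigma$, every $q\in\Pcal_\eps$ and every $j\leq1/\eps$,
\begin{equation}\label{eq:test}
\Big|\sum_{t\in T}\big(X_t^j-m_j(q)\big)\Big|\leq2\eps|T|+n^{2/3},\qquad\text{where }T=\{t:\Lambda_t=\Lambda,\ p_t=q\}.
\end{equation}
For $p=\pi p^\star$, the sets $T$ are predictable, and $|m_j(q)-m_j(p_t^\star)|\leq2\eps$ on $T$. By Azuma's inequality, each test fails with probability at most $2\exp(-n^{1/3}/2)$. Hence $\pi p^\star$ passes with probability $1-o(1)$.

\emph{Step 2: passing sequences are nearly coherent.}
Let $p^1,\dots,p^k$ pass, and let $f_1,\dots,f_k\in F$. Choose a rule whose lists contain $(\pi f_i(Z_t))_{i\in[k]}$ at every time $t$.

Suppose that a list $\Lambda$ occurs at least $n^{3/4}$ times, and let $\tau$ be uniform among those times. With the data held fixed, consider the random triple
\[
\big((p^i_\tau)_{i\in[k]},\ (\pi f_i(Z_\tau))_{i\in[k]},\ X_\tau\big).
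\]
Its second component lies in the $\eps$-shattered set $\Lambda$. Summing \eqref{eq:test} over $q$ shows that it satisfies \eqref{eq:approx} as soon as $|\Pcal_\eps|n^{-1/12}\leq\eps$. The mean of $G_\lambda$ over these times is thus at most $V_{k,\eps}$.

The other lists occupy at most $2^{|\Sigma|}n^{3/4}$ times. Write $\beta(p)=\inf_{f\in F}n^{-1}\sum_t\ell(p_t,f(Z_t))$. Summing over the lists and optimizing over the $f_i$, we obtain
\begin{equation}\label{eq:tuple}
\frac1n\sum_{t=1}^n\min_{a\in\Pcal}\frac1k\sum_{i=1}^k\ell(p^i_t,a)-\frac\lambda k\sum_{i=1}^k\beta(p^i)\leq V_{k,\eps}+\lambda\omega(\eps)+o(1).
\end{equation}

\emph{Step 3: the estimator.}
If no sequence passes, answer arbitrarily. Otherwise consider the finite game in which the statistician picks $a\in\Pcal_\eps^n$, the opponent picks a passing $p$, and the statistician pays $n^{-1}\sum_t\ell(p_t,a_t)-\lambda\beta(p)$. Draw $\hat p$ from an optimal mixed strategy. By the minimax theorem, the value of the game is
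\[
v=\max_\mu\Big\{\frac1n\sum_{t=1}^n\min_{a\in\Pcal_\eps}\Ebb_\mu[\ell(p_t,a)]-\lambda\Ebb_\mu[\beta(p)]\Big\},
\]
where $\mu$ ranges over the laws on passing sequences.

Let $\delta_k$ be the supremum of $\Ebb\max_{a\in\Pcal}|k^{-1}\sum_i\ell(U_i,a)-\Ebb\ell(U_1,a)|$ over i.i.d.\ variables $U_1,\dots,U_k$ in $\Pcal$. Uniform continuity of $\ell$ and a variance bound on a finite net show that $\delta_k\to0$. Draw $p^1,\dots,p^k$ independently from $\mu$ and take expectations in \eqref{eq:tuple}. This gives
\[
v\leq V_{k,\eps}+\delta_k+(1+\lambda)\omega(\eps)+o(1).
\]
When $\pi p^\star$ passes, the mean of $\Lbf_n(\hat p)-\lambda\Abf_n(F)$ over the randomization is at most $v+(1+\lambda)\omega(\eps)$. Since $\ell$ is bounded,
\[
\limsup_{n}R_n(\lambda)\leq V_{k,\eps}+\delta_k+2(1+\lambda)\omega(\eps).
\]
Let $\eps\to0$ and then $k\to\infty$. \qed

\paragraph{Proof of Corollary~\ref{cor:main}}
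Suppose that a coherent pair $P$ has a shattered support and that $P_1\neq P_2$ with positive probability. Use the lower bound construction with $Q=P$. Both processes satisfy $\Abf_n(F)\leq\omega(2\eps)$. In one of them the risk is at least
\[
\gamma=\tfrac12\,\Ebb\min_{a}\big[\ell(P_1,a)+\ell(P_2,a)\big]>0.
\]
This proves the last statement, and shows that $F$ is not estimable.

Conversely, suppose that $F$ is not estimable. By Theorem~\ref{th:main}, there is $\gamma>0$ such that for every $\lambda$ some admissible triple has $\Ebb[G_\lambda(P,Q)]>\gamma$. Bound the minimum over $a$ by the average over $a=P_j$. We find indices $i,j$ such that
\[
\Ebb[\ell(P_i,P_j)]>\gamma+\frac\lambda2\,\Ebb\big[\ell(P_i,Q_i)+\ell(P_j,Q_j)\big].
\]
The projection of a shattered set on two coordinates is shattered. Apply Lemma~\ref{lem:compact} to the triples $((P_i,P_j),(Q_i,Q_j),X)$ as $\lambda\to\infty$. The limit is an admissible triple with $k=2$, $P=Q$ almost surely, and $\Ebb[\ell(P_1,P_2)]\geq\gamma$. \qed

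\section{Proof of Theorems~\ref{th:mle} and~\ref{th:pen}}

Under Assumption~\ref{hyp}, $2h^2\leq\KL\leq\kappa h^2$ on $\Pcal^2$ with $\kappa=2(2+B)$ \citep[Lemma~7.23]{massart}. In particular,
\begin{equation}\label{eq:tri}
\KL(p,a)+\KL(q,a)\geq h^2(p,q).
\end{equation}
Let $\varpi\leq B$ be the modulus of continuity of $p\mapsto\log p$.

The next lemma is a form of the relation between trees and thresholds due to \citet{shelah} and \citet{hodges}. See \citet{jkt} for real-valued classes. It does not use Assumption~\ref{hyp}, and it is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:ladder}
If $F$ is not stable, there are $p_0\neq p_1$ in $\Pcal$ with the following property. For all $n$ and $\eps>0$, there are covariates $z_w$ indexed by the binary words of length less than $n$, and elements $f_\circ$ and $f_b$, $b\in\{0,1\}^n$, of $F$ such that
\[
h\big(f_b(z_{b_1\dots b_{t-1}}),p_{b_t}\big)\leq\eps\quad\text{and}\quad h\big(f_\circ(z_w),p_0\big)\leq\eps\qquad\text{for all }b,\ t,\ w.
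\]
\end{lemma}

\subsection{Proof of Theorem~\ref{th:mle}}\label{sec:pmle}

Clearly (ii) implies (iii) and (iv), and (iii) implies (v).

\emph{(i) implies (ii).}
Fix $\gamma>0$. There is $\eps\leq\gamma$ such that no two points at distance at least $\gamma$ form an $\eps$-shattered set. Otherwise a limit of such pairs would be shattered. Apply Lemma~\ref{lem:list} to $H=\{\pi f:f\in F\}$, with $\Bcal$ the pairs of $\Pcal_\eps$ at distance at least $\gamma$. The lists have diameter less than $\gamma$.

Choose a point in each list, arbitrarily if the list is empty. We obtain polynomially many predictable sequences $g$ such that, on every trajectory, each $f\in F$ stays within $2\gamma$ of one of them. Let
\[
\nu(p)=\frac1n\sum_t\Big[\log\frac{p_t}{p_t^\star}(X_t)+\KL(p_t^\star,p_t)\Big].
\]
Then $\sup_f|\nu(f)|\leq\max_g|\nu(g)|+2\varpi(2\gamma)$. By Azuma's inequality, $\Ebb\max_g|\nu(g)|\to0$ uniformly over processes. Finally $\Kbf_n(\hat f)\leq\Abf_n(F)+2\sup_f|\nu(f)|+1/n$, and $\gamma$ is arbitrary.

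From now on $F$ is not stable. We use Lemma~\ref{lem:ladder}, with $Z_t=z_{b_1\dots b_{t-1}}$ for bits $b_t$ to be specified.

\emph{(iii) fails.}
Let the truth be $f_\circ$, and let $b_t=\one\{p_1(X_t)>p_0(X_t)\}$. The log-likelihood of $f_b$ exceeds that of $f_\circ$ by at least
\[
\sum_t\Big(\log\frac{p_1}{p_0}(X_t)\Big)_+-2n\varpi(\eps).
\]
For small $\eps$, this has expectation at least $cn$, where $c>0$ depends only on $p_0$ and $p_1$. For every $\delta>0$, the inequality $\varpi(x)\leq\varpi(\delta)+Bx^2/\delta^2$ shows that the log-likelihood of $\hat f$ exceeds that of $f_\circ$ by at most $n\varpi(\delta)+nB\Kbf_n(\hat f)/\delta^2$. Taking $\varpi(\delta)\leq c/2$, we see that $\Ebb[\Kbf_n(\hat f)]$ stays bounded away from $0$.

\emph{(iv) fails.}
The set $\{(p_0,p_0),(p_1,p_0)\}$ is shattered. Let $b$ be Bernoulli with parameter $\eta\leq1/2$, and given $b$ let $X$ have law $p_b$. With $P=(p_b,(1-\eta)p_0+\eta p_1)$ and $Q=(p_b,p_0)$, the triple $(P,Q,X)$ is admissible. Use \eqref{eq:tri} on the event $b=1$, and $\KL(P_2,p_0)\leq\eta^2\chi^2(p_1,p_0)$. We get $V(\lambda)\geq c\eta-\lambda\eta^2\chi^2(p_1,p_0)$ with $c>0$ independent of $\eta$. This is positive for small $\eta$.

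\emph{(v) fails if $F$ contains the constants.}
Let the pairs $(b_t,X_t)$ be independent, with $b_t$ a fair bit and $X_t$ of law $p_{b_t}$ given $b_t$. If $b_t$ is revealed together with $X_t$, this process is well specified, with constant truth $(p_0+p_1)/2$. Its law is also within $2n\eps$, in total variation, of the uniform mixture over $b$ of the well specified processes with truth $f_b$ and covariates $z_{b_1\dots b_{t-1}}$. At every time the two truths are at a distance bounded below. By \eqref{eq:tri}, and letting $\eps\to0$, the maximal risk of any estimator is bounded below independently of $n$. \qed

\subsection{Proof of Theorem~\ref{th:pen}}\label{sec:ppen}

\emph{(a)} Let $\gamma_m^2=r_n(F_m)+1/n$. Since $\gamma_m^2>r_n(F_m)$, we have $d(F_m,\gamma_m)\leq nr_n(F_m)$. Apply Lemma~\ref{lem:list} to $F_m$ rounded to a net of radius $\theta/\sqrt n\leq\theta\gamma_m$ and size $N_n$, with $\Bcal$ the pairs at distance at least $\gamma_m$. The rank is at most $d(F_m,\gamma_m)$. As above, we get a set $\Ecal_m$ of predictable sequences with
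\[
\log|\Ecal_m|\leq nr_n(F_m)\log(1+nN_n),
\]
such that on every trajectory each $f\in F_m$ stays within $2\gamma_m$ of some $g\in\Ecal_m$.

For $g\in\Ecal_m$, put $w(g)=\log|\Ecal_m|+\Delta_m$. Let $\tilde p$ maximize $\sum_t\log g_t(X_t)-2w(g)$ over the disjoint union of the $\Ecal_m$. Write
\[
J(g)=\sum_th^2(p_t^\star,g_t),\qquad Y(g)=\frac12\sum_t\log\frac{g_t}{p_t^\star}(X_t).
\]
Conditionally on $\Fcal_{t-1}$, the variable $\rho=\sqrt{g_t/p^\star_t}(X_t)$ satisfies $\Ebb[\rho]=1-h^2$ and $\Ebb[(1-\rho)^2]=2h^2$, where $h=h(p_t^\star,g_t)$. The identity $1/\rho=1+(1-\rho)+(1-\rho)^2/\rho$ then gives $\Ebb[1/\rho]\leq1+\kappa'h^2$, with $\kappa'=1+2e^{B/2}$.

Hence $e^{Y(g)+J(g)}$ and $e^{-Y(g)-\kappa'J(g)}$ have expectation at most $1$. Since $\sum_ge^{-w(g)}\leq1$, Jensen's inequality shows that
\[
W_1=\sup_g\{Y(g)+J(g)-w(g)\}\quad\text{and}\quad W_2=\sup_g\{-Y(g)-\kappa'J(g)-w(g)\}
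\]
have nonpositive expectations. By the definition of $\tilde p$, for every $g$,
\begin{equation}\label{eq:bc}
J(\tilde p)\leq W_1+w(g)-Y(g)\leq W_1+W_2+\kappa'J(g)+2w(g).
\end{equation}
If $g$ approximates $f\in F_m$, then $J(g)\leq n\Kbf_n(f)+8n\gamma_m^2$. Since $n\Kbf_n(\tilde p)\leq\kappa J(\tilde p)$, (a) follows.

\emph{(b)} We may assume that $r_n(F)>0$. Choose $\gamma\leq1$ such that $\min\{\gamma^2,d/n\}\geq r_n(F)/2$, where $d=d(F,\gamma)\geq1$. Let $m=\min\{n,\lceil\gamma^{-2}\rceil\}$ and $D=\min\{d,\lfloor n/m\rfloor\}$. Then $m\gamma^2\leq2$, and
\[
s:=\frac{Dm\gamma^2}n\geq\frac12\min\Big\{\gamma^2,\frac dn\Big\}.
\]

Walk down a tree of depth $D$, as in the definition of $d$, using independent fair bits. At each node, with bit $b$, present its covariate $m$ times and draw $m$ independent observations from $q_b$. After these $D$ blocks, repeat a fixed covariate $z$ and draw from $f(z)$, where $f\in F$ is a function that follows the branch.

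In a first filtration, each bit is revealed just before its block. In a second one, it is revealed at the end of its block. Let $p_t^\star$ and $u_t$ be the conditional laws of $X_t$ in the first and in the second filtration. The sequence $u$ is predictable in both, and lies in $\Pcal^n$ by convexity. For the first process, $\Abf_n(F)\leq\kappa\theta^2s$. For the second, $\Kbf_n(u)=0$.

By the chain rule, the expected sum of $\KL(p_t^\star,u_t)$ over a block is, given the node, the mutual information between the bit and the block. This is at least
\[
\tfrac12h^2(q_0^{\otimes m},q_1^{\otimes m})\geq\tfrac12(1-e^{-m\gamma^2})\geq m\gamma^2/5.
\]
By \eqref{eq:tri}, the risks of $\hat p$ for the two processes add up to at least $s/(5\kappa)$. If $\theta^2\leq1/(10\lambda\kappa^2)$, one of them exceeds $\lambda\Ebb[\min\{\Abf_n(F),\Kbf_n(u)\}]$ by at least $s/(20\kappa)$. \qed

\section{Proofs for the applications}

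\subsection{Proof of Proposition~\ref{prop:bv}}\label{sec:pbv}

Suppose that three points of $\Pcal^k$, any two of which differ by at least $\gamma>0$ in some coordinate, are $(\gamma/4,d)$-shattered. Descend the tree as follows. At a node with covariate $z$, choose a label different from the labels of the nearest previously visited covariates on each side of $z$, counting $z$ itself if it has been visited.

Since the branch is followed by some $f_1,\dots,f_k$, no covariate is visited twice. We end with $d$ covariates on the line, and neighbours have different labels. The variations of the $f_i$ thus add up to at least $(d-1)\gamma/2$, which bounds $d$. This proves the first statement.

Now let $(P_1,P_2)$ be coherent with a shattered support. It takes at most two values, which lie in $\Pcal_F^2$. If both $P_i$ are constant, or if neither is, they generate the same $\sigma$-field, and \eqref{eq:coh} makes them equal. If exactly one is constant, it is the law of $X$, hence a proper mixture of the two values of the other. This is excluded, and Corollary~\ref{cor:main} applies. \qed

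\subsection{Proof of Theorem~\ref{th:mono}}\label{sec:pmono}

\paragraph{Bernoulli responses}
The estimator $1/4+X_t/2$ has conditional risk $1/16$ whatever the value of $f(Z_t)$. For the lower bound, use the bisection of Section~\ref{sec:frame}. The data have the same law under $f=1/2$ and under a uniformly drawn threshold, for which $f(Z_t)=X_t$. It remains to note that $\frac12(a-\frac12)^2+\frac12(a-X_t)^2\geq\frac1{16}$ for every $a$.

\paragraph{Least squares}
Let $f=1/2$ and $\xi_t=X_t-1/2$. Run the bisection with the bits $\one_{\xi_t>0}$. These bits are then a nondecreasing function of $Z_t$. Comparing the least squares fit $\hat f$ with them gives
\[
2\sum_t\xi_t(\hat f_t-1/2)\geq\sum_t|\xi_t|-n/4.
\]
The right side has expectation $n(\sqrt{2/\pi}-1/4)\geq n/2$. By the Cauchy--Schwarz inequality, $\Ebb\sum_t(\hat f_t-1/2)^2\geq n/16$.

\paragraph{Gaussian lower bound}
Let $k=\lceil n^{1/5}\rceil$, $m=\lfloor n/k\rfloor$ and $\gamma=1/(2k)$. For $j\in[k]$, draw independently a fair bit $b_j$ and a uniform point $a_j\in(j-1,j)$. On $(j-1,j]$, put
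\[
f(z)=(2j-1)\gamma+b_j\gamma\,(2\one_{z\geq a_j}-1).
\]
Extend $f$ by $0$ on the left and by $1$ on the right. It is nondecreasing.

Use $k$ blocks of $m$ observations, and put $Z_t=0$ afterwards. In block $j$, let $Z_t$ be the median of the posterior law of $a_j$ given the past of the block, computed as if $b_j=1$. This posterior has a positive density on $(j-1,j)$.

Given the bits, the blocks are independent. The variables $X_t-(2j-1)\gamma$ of block $j$ are i.i.d., with law $\Ncal(0,1)$ if $b_j=0$ and law $\frac12\Ncal(-\gamma,1)+\frac12\Ncal(\gamma,1)$ if $b_j=1$. The $\chi^2$ divergence of the second law from the first is $\cosh(\gamma^2)-1$. The Kullback--Leibler divergence over the block is therefore at most $m\gamma^4/2\leq1/32$. By Pinsker's inequality, any guess of $b_j$ is wrong with probability at least $1/4$.

Guess $b_j=1$ when the sum of $(\hat f_t-(2j-1)\gamma)^2$ over the block exceeds $m\gamma^2/4$. A wrong guess implies a squared error of at least $m\gamma^2/4$ on the block. Since $km\geq n/2$, the risk is at least $\gamma^2/32\geq cn^{-2/5}$.

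\paragraph{Gaussian upper bound}
Let $k=2^J$ be the largest power of two such that $k^5\leq n$. Order the times by the lexicographic order $\prec$ of the pairs $(Z_t,t)$. A \emph{candidate} is a vector of $[0,1]^n$ that is nondecreasing along $\prec$.

\emph{Step 1: predictable partitions.}
For $0\leq j<J$, let $n_j=\lceil n/(k4^j)\rceil\leq2n/(k4^j)$. We create \emph{markers} of level $j$ as the covariates arrive. When $Z_t$ is revealed, the existing markers of level $j$ cut the other points of $[t]$ into runs for the order $\prec$. If a run has $2n_j+1$ points, its median becomes a marker. After this update, every run has at most $2n_j$ points. Once a marker exists, every run has at least $n_j$ points, so at most $k4^j$ markers of level $j$ are ever created. Number them in order of creation.

A \emph{selection} chooses, for each $j$, at most $a_j=2k2^{-j}$ numbers in $[k4^j]$. There are at most
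\[
\prod_j(e8^j)^{a_j}\leq e^{13k}
\]
selections, and each one designates at most $4k$ markers.

Fix a selection. Among the selected markers created up to time $t$, let $L_t$ be the largest with $L_t\preceq t$, and $R_t$ the smallest with $R_t\succ t$. Use $-\infty$ or $+\infty$ when there is none. Each new marker creates at most two new pairs $(L_t,R_t)$, so these pairs partition $[n]$ into at most $9k$ \emph{groups}. Number the groups in order of first appearance. The number of the group of $t$ is then a function of $Z_1^t$.

\emph{Step 2: the estimator.}
Let $\tau=86n/k^2$. A candidate $g$ passes if, for every selection,
\[
\sum_I\Big|\sum_{t\in I}(X_t-g_t)\Big|\leq\tau\qquad\text{and}\qquad\sum_I\Big|\sum_{t\in I}(X_t^2-g_t^2-1)\Big|\leq\tau,
\]
where $I$ ranges over the groups. The estimator is the lexicographically smallest passing candidate, or $0$ if none passes.

Write $f_t=f(Z_t)$ and $\xi_t=X_t-f_t$. For $g=f$, each left side is the maximum of at most $2^{9k}$ sums $\sum_t\sigma_t\zeta_t$, one for each assignment of signs to the group numbers. The signs $\sigma_t$ are predictable, and $\zeta_t$ is either $\xi_t$ or $2f_t\xi_t+\xi_t^2-1$. A Gaussian computation gives $\Ebb[e^{s\zeta_t}\mid\Fcal_{t-1}]\leq e^{6s^2}$ for $|s|\leq1/4$.

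Take $s=1/(4k^2)$. Each sum exceeds $6sn+21k/s$, which is at most $\tau$, with probability at most $e^{-21k}$. By a union bound, $f$ passes with probability at least $1-2e^{-k}$.

\emph{Step 3: a selection adapted to two candidates.}
Let $f$ and $g$ be any two passing candidates. Give both the value $0$ at $-\infty$ and the value $1$ at $+\infty$, and put $u=(f+g)/2$. The \emph{cells} of level $j$ are the level sets of $t\mapsto\lfloor k2^{-j}u_t\rfloor$ in $[n]$. They are intervals for $\prec$, and there are at most $a_j$ of them. In each cell of level $j$, select the first marker of level $j$ created there, if any. Let
\[
\delta_t=\min\{u_t-u_{L_t},\,u_{R_t}-u_t\}.
\]
If $\delta_t>2^j/k$, the cell of level $j$ containing $t$ has no marker of level $j$ at time $t$. It then contains at most $2n_j$ points of $[t]$. Hence at most $2a_jn_j\leq8n8^{-j}$ times satisfy $\delta_t>2^j/k$, and
\begin{equation}\label{eq:defect}
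\sum_t\delta_t^2\leq\frac n{k^2}+\sum_{j<J}\frac{4^{j+1}}{k^2}\,8n8^{-j}\leq\frac{65n}{k^2}.
\end{equation}

\emph{Step 4: two moments suffice on each group.}
Fix a group $I$ with endpoints $(L,R)$. Split it into $I_-=\{t\in I:u_t-u_L\leq u_R-u_t\}$ and its complement $I_+$, so that $I_-$ precedes $I_+$. By monotonicity, $f_t$ and $g_t$ are within $2\delta_t$ of their values at $L$ on $I_-$, and of their values at $R$ on $I_+$.

Let $e\in\Rbb^I$ be the unit vector with zero sum that is constant on each part and positive on $I_+$. Take $e=0$ if one part is empty. Decompose orthogonally in $\Rbb^I$:
\[
f=\bar f\,\one+\alpha e+r_f,\qquad g=\bar g\,\one+\beta e+r_g.
\]
Monotonicity gives $\alpha,\beta\geq0$. Both $\|r_f\|^2$ and $\|r_g\|^2$ are at most $E_I=4\sum_{t\in I}\delta_t^2$.

Let $M_I=|\sum_{t\in I}(f_t-g_t)|$ and $M_I'=|\sum_{t\in I}(f_t^2-g_t^2)|$. Then
\[
|I|(\bar f-\bar g)^2\leq M_I,\qquad(\alpha-\beta)^2\leq|\alpha^2-\beta^2|\leq M_I'+2M_I+E_I,\qquad\|r_f-r_g\|^2\leq4E_I.
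\]
Since both candidates pass, $\sum_IM_I\leq2\tau$ and $\sum_IM_I'\leq2\tau$. Summing over the groups and using \eqref{eq:defect},
\[
\sum_t(f_t-g_t)^2\leq8\tau+20\sum_t\delta_t^2\leq\frac{2000\,n}{k^2}.
\]
The risk is thus at most $2000/k^2+2e^{-k}$, and $k>n^{1/5}/2$. \qed

\subsection{Proof of Theorem~\ref{th:two}}\label{sec:ptwo}

Here, $\eps$-shattering with $\eps<h(p_0,p_1)$ is exact.

\emph{(a)} Lemma~\ref{lem:list} with $\Bcal=\{\{0,1\}\}$ gives polynomially many predictable sequences. On each trajectory, one of them equals $p^\star$. Maximize the likelihood among them and apply \eqref{eq:bc}, whose proof only uses the boundedness of the likelihood ratios.

\emph{(b), upper bound.}
Choose a set $A$ with $p_1(A)\neq p_0(A)$, and let
\[
Y_t=\frac{\one_A(X_t)-p_0(A)}{p_1(A)-p_0(A)}.
\]
The conditional mean of $Y_t$ is the true bit. Apply Lemma~\ref{lem:list} to the pairs of elements of $F$, with $\Bcal=\{S_0,S_1\}$. Say that a sequence $b=(f(Z_t))_t$ with $f\in F$ passes if, for every rule, every $\Lambda$ and every $v\in\{0,1\}$,
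\[
\Big|\sum_{t:\,\Lambda_t=\Lambda,\ b_t=v}(Y_t-v)\Big|\leq\tau=C\sqrt{n\log n}.
\]
For large enough $C$, Azuma's inequality shows that the truth passes with probability at least $1-1/n$. The estimator is any passing sequence.

Let $b$ and $b'$ pass, and choose a rule whose lists contain $(b_t,b'_t)$ for all $t$. Fix $\Lambda$ and let $T=\{t:\Lambda_t=\Lambda\}$.
\begin{itemize}
\item If $(0,1)\notin\Lambda$, then $b\geq b'$ on $T$. The number of disagreements on $T$ is $\sum_T(Y_t-b'_t)-\sum_T(Y_t-b_t)\leq4\tau$. The case $(1,0)\notin\Lambda$ is symmetric.
\item Otherwise $\Lambda=\{(0,1),(1,0)\}$, by Lemma~\ref{lem:list}(a). The subsets $\{b=1\}$ and $\{b'=0\}$ of $T$ coincide. Subtracting the two corresponding sums bounds their size by $2\tau$. The same holds for $\{b=0\}$.
\end{itemize}
There are at most $16$ lists, so $b$ and $b'$ differ at no more than $64\tau$ times.

\emph{(b), lower bound.}
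Use Lemma~\ref{lem:ladder}, exchanging $p_0$ and $p_1$ if needed, and let $Z_t=z_{b_1\dots b_{t-1}}$. We define two laws for $(b_t,X_t)_{t\in[n]}$.

Under the first, the $b_t$ are i.i.d.\ Bernoulli with parameter $\eta$, and $X_t$ has law $p_{b_t}$. This is a mixture of well specified processes with truths $f_b$. Under the second, the $X_t$ are i.i.d.\ with law $p_0$, and $b_t$ is drawn given $X_t$ with the same conditional law as before. This is a well specified process with truth $f_\circ$.

The Kullback--Leibler divergence of the first law from the second is at most $n\eta^2\chi^2(p_1,p_0)$. With $\eta=c/\sqrt n$ and $c$ small, their total variation distance is at most $1/4$. The two truths differ at $\sum_tb_t$ times. Under the first law and for large $n$, this number is at least $\eta n/2$ with probability at least $3/4$. The two risks therefore add up to at least $\eta/4$.

\emph{(c)} By symmetry, assume that $S_0$ is shattered. Choose $\eta\in(0,1/2)$ such that $\eta p_1\leq(1-\eta)p_0$. Let $P$ equal $(0,1)$ and $(1,0)$ with probability $\eta$ each, and let $X$ have law $p_1$ in these two cases. Otherwise, let $P=(0,0)$ and let $X$ have law $((1-\eta)p_0-\eta p_1)/(1-2\eta)$. Then \eqref{eq:coh} holds. The lower bound construction of Section~\ref{sec:pmain}, with $Q=P$, gives two processes with $\Abf_n(F)=0$. Their risks add up to at least $2\eta$. \qed

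\section{Proof of the Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:list}}

For $W\subset H$, write $W_{z,s}=\{\varphi\in W:\varphi(z)=s\}$. Ranks are nondecreasing in $W$. Suppose that $S\in\Bcal$, that $\rk_\Bcal(W)$ is finite, and that the sets $W_{z,s}$, $s\in S$, are all nonempty. Then
\begin{equation}\label{eq:drop}
\rk_\Bcal(W_{z,s})<\rk_\Bcal(W)\quad\text{for some }s\in S.
\end{equation}
Otherwise, gluing the trees of the $W_{z,s}$ below a root $(z,S)$ would give a deeper tree for $W$.

For the first claim, assume that the sum is finite and descend a $\Bcal$-tree realized by $H$. At a node $(z,S)$, apply \eqref{eq:drop} to the family $\{S\}$. It gives an edge along which the sum of the ranks $\rk_{\{S'\}}$, $S'\in\Bcal$, strictly decreases. This sum stays nonnegative, so it bounds the depth.

Next, let
\[
\Lambda(W,z)=\{s:W_{z,s}\neq\emptyset,\ \rk_\Bcal(W_{z,s})=\rk_\Bcal(W)\}.
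\]
By \eqref{eq:drop}, this set contains no member of $\Bcal$.

A rule is specified by at most $D$ pairs $(t,s)\in[n]\times\Sigma$ with distinct times. It starts from $W=H$. At time $t$, if one of its pairs is $(t,s)$, it outputs $\{s\}$ and replaces $W$ by $W_{z_t,s}$. Otherwise it outputs $\Lambda(W,z_t)$. This proves (a) and the bound on the number of rules.

Given $\varphi$ and $z_1^n$, include the pair $(t,\varphi(z_t))$ exactly when $\varphi(z_t)\notin\Lambda(W,z_t)$. Then $\varphi$ remains in $W$, and each included pair lowers the rank of $W$. At most $D$ pairs are included, which proves (b). \qed

\subsection{Proof of Lemma~\ref{lem:compact}}

The space $\Pcal^k\times\Pcal^k\times[0,1]$ is compact, so a subsequence converges in law to some $(P,Q,X)$. For every continuous $g:\Pcal\to\Rbb$, passing to the limit gives $\Ebb[g(P_i)(X^j-m_j(P_i))]=0$. Hence $\Ebb[X^j\mid P_i]=m_j(P_i)$ almost surely for all $j$. Moments determine laws on $[0,1]$, so \eqref{eq:coh} holds.

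Take finitely many distinct points in the support of $Q$, and let $\eps>0$. For large $r$ in the subsequence, they are within $\eps/2$ of distinct points of the $\eps_r$-shattered set containing $Q^{(r)}$, and $\eps_r\leq\eps/2$. Relabeling the trees of those points shows that the given points are $(\eps,d)$-shattered for every $d$. \qed

\subsection{Proof of Lemma~\ref{lem:ladder}}

We use the following fact. If the internal nodes of a complete binary tree of depth $d_1+\dots+d_K$ are coloured with $K$ colours, then for some $i$ there is a complete binary subtree of depth $d_i$ and colour $i$. Such a subtree may skip levels, but the two sides of each of its nodes lie on the two sides of that node in the original tree. To prove this by induction, decrease $d_i$ by one for the colour $i$ of the root, and apply the hypothesis to both children.

Let $\{q_0,q_1\}$ be shattered, with $h(q_0,q_1)=\gamma>0$, and fix $\eps>0$. Start from $W=F$ and from a very deep tree whose branches are followed within $\eps$. At step $r$, proceed as follows.
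\begin{itemize}
\item Pick $g_r\in W$ and colour each node $z$ by $\pi g_r(z)\in\Pcal_\eps$.
\item Pass to a deep subtree of a single colour $u_r$, and let $y_r$ be the covariate at its root.
\item Choose $v_r\in\{q_0,q_1\}$ with $h(u_r,v_r)\geq\gamma/2$. Keep the part of the subtree below the edge $v_r$, and replace $W$ by $\{f\in W:h(f(y_r),v_r)\leq\eps\}$.
\end{itemize}
The branches of the remaining tree are followed by elements of the new $W$, so we can make as many steps as we wish. By construction, $g_r(y_i)$ is within $\eps$ of $u_r$ for $i\geq r$, and within $\eps$ of $v_i$ for $i<r$.

By the pigeonhole principle, for any $N$ we can keep $N+1$ steps with the same pair $(u_r,v_r)=(u,v)$. Let $(p_0,p_1)$ be a limit point of $(u,v)$ as $\eps\to0$ and $N\to\infty$. Then $h(p_0,p_1)\geq\gamma/2$. After renumbering, for all $\eps>0$ and $N$ there are $y_1,\dots,y_N\in\Zcal$ and $g_0,\dots,g_N\in F$ such that $g_j(y_i)$ is within $\eps$ of $p_1$ if $i\leq j$, and within $\eps$ of $p_0$ if $i>j$.

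Take $N=2^n-1$. For $b\in\{0,1\}^n$, let
\[
j(b)=\sum_{s\leq n}b_s2^{n-s},\qquad i_t=\sum_{s<t}b_s2^{n-s}+2^{n-t}.
\]
Then $i_t\leq j(b)$ if and only if $b_t=1$. The choices $z_{b_1\dots b_{t-1}}=y_{i_t}$, $f_b=g_{j(b)}$ and $f_\circ=g_0$ have the required properties. \qed

\end{document}
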